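\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Agreeing on a Decision: Consensus and Deadlock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Bayesians with a common prior and arbitrarily correlated signals must accept or reject a project. How many bits must they exchange in order to agree on what to do, up to $\eps$ and with probability $1-\delta$? The known bound is $O(1/(\eps\delta))$. We show that for every fixed $\delta\in(0,1)$ the answer is $\log_2\log_2(1/\eps)+O(1)$. One message and a one-bit reply attain this bound, and no protocol, however interactive, saves more than a constant number of bits. The order $\log\log(1/\eps)$ is also the right one for every fixed, nontrivial, finite decision problem about a single event.
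\end{abstract}

Alice and Bob must decide whether to go ahead with a project. They have the same interests and the same prior, but each has seen evidence that the other has not, and there is far too much of it to share. They would like to talk briefly and end up wanting the same thing.

The natural procedure is to take turns saying which decision one currently prefers. Every such statement is informative, and in a finite model the disagreement eventually disappears.\footnote{See Aumann (1976) and Geanakoplos and Polemarchakis (1982) for posterior probabilities, Sebenius and Geanakoplos (1983) for bets, and Cave (1983) and Bacharach (1985) for general decisions.} If small disagreements are tolerated, the length of the conversation can be bounded independently of the prior. Aaronson (2005) showed that $O(1/(\eps^2\delta))$ bits bring two \emph{estimates} within $\eps$ of each other with probability $1-\delta$. He proved a lower bound of order $\log(1/\eps)$, and asked how much better than the natural procedure a protocol can do. Collina, Goel, Gupta, and Roth (2025) showed that $O(1/(\eps\delta))$ announcements of preferred actions suffice for agreeing on a \emph{decision}. For decisions, Aaronson's question has to our knowledge remained open: we know of no better upper bound, and of no lower bound for general protocols.\footnote{Bedaywi, Emmons, Haghtalab, and Russell (2026) show that the exchange of preferred actions can be slow to reach a lasting agreement. Their main subject, the communication needed to attain a given expected payoff, is a different one.}

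We answer the question for yes-or-no decisions. For every fixed $\delta$, the number of bits needed in the worst case is
\[
\log_2\log_2(1/\eps)+O(1).
\]
This is doubly exponentially less than the natural procedure may take, and exponentially less than any protocol needs for agreeing on an estimate. No real dialogue is required. Alice sends a single message, Bob chooses what he then thinks is best, and with high probability Alice, having learned his choice, has no reason to overrule him.

Section \ref{s:consensus} constructs the protocol, and Section \ref{s:deadlock} proves the matching lower bound. Section \ref{s:thresholds} treats decisions among several actions whose payoffs depend on a single event.

\section{Consensus\label{s:consensus}}

Alice observes a signal $x\in X$ and Bob a signal $y\in Y$. The sets $X$ and $Y$ are finite, and $(x,y)$ is drawn from a common prior $\P$, under which each signal has positive probability. Nothing else is assumed about $\P$. Rejecting the project yields $0$. Accepting it yields a payoff whose expectation, given both signals, is $f(x,y)\in[-1,1]$.

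In a \emph{protocol}, the messages sent so far determine whether the conversation is over and, if not, who speaks next. The speaker draws a message from a distribution that depends on his or her own signal and on the earlier messages. The resulting sequence $t$ of messages is the \emph{transcript}. A protocol that always ends within $k$ bits has at most $2^k$ transcripts. At the end, the \emph{estimates} of Alice and Bob are
\[
p=\E[f\mid x,t]\qquad\text{and}\qquad q=\E[f\mid y,t].
\]
Accepting is optimal for an agent whose estimate is nonnegative, and rejecting is optimal for one whose estimate is nonpositive. We distinguish two outcomes.

\medskip
$\bullet$ The agents \emph{$\eps$-agree} if some decision is optimal for both of them, or else $|p-q|\le\eps$.

$\bullet$ The agents are in \emph{$\eps$-deadlock} if one estimate is above $\eps$ and the other is below $-\eps$.
\medskip

Let $C(\eps,\delta)$ be the smallest $k$ such that, for all $X$, $Y$, $\P$, and $f$, some protocol of at most $k$ bits makes the agents $\eps$-agree with probability at least $1-\delta$. Our upper bound produces agreement, whereas our lower bound applies even to protocols that merely avoid deadlock. The results are therefore insensitive to the details of the definition.\footnote{For instance, they hold if one asks only for a decision that is $\eps$-optimal for both agents. They also hold if one asks, along the lines of Collina et al.\ (2025), that at the end each agent regard the other's recommendation as $\eps$-optimal.}

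\begin{proposition}\label{p:upper}
Let $\eps,\delta\in(0,1)$. For every $\P$ and $f$ there is a protocol in which Alice sends one of at most
\[
4\left(\frac1\delta\,\ln\frac{16}{\eps\delta^2}+2\right)
\]
messages, and Bob replies with a decision that is optimal for him. With probability at least $1-\delta$, either this decision is strictly optimal for Alice as well, or $|p|+|q|\le\eps$.
\end{proposition}

For $\eps=10^{-6}$ and $\delta=0.01$, the whole conversation takes $15$ bits, whatever the prior.

Here is the idea. Suppose that Alice is inclined to accept, and regard Bob as holding a veto. On average over Alice's signals the veto cannot hurt, since Bob uses it optimally. It may still hurt her at most of her signals, and help a great deal at a few. Alice could tell Bob how much his veto is worth to her, but he would then use it differently, and its worth would change. We break this circle by letting Alice's signals leave in groups as a price rises. Each group is determined together with Bob's response to it, as a saddle point of a zero-sum game. Within a group, the veto is worth at most the current price at \emph{every} signal, and at least the previous price \emph{on average}. When the two prices are close, its worth must be positive at almost all signals of the group.\footnote{Peeling off layers by raising a price is a familiar device in combinatorial optimization; see Fujishige (1980). The proof uses only von Neumann's minimax theorem, in this form: a function on a product of two polytopes that is affine in each argument has a saddle point.}

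\begin{proof}
Put
\[
\eta=\frac{\eps\delta}{4},\qquad \lambda_0=\frac{\eps\delta^2}{16},\qquad \lambda_i=\frac{\lambda_0}{(1-\delta)^i},\qquad K=\left\lfloor\frac1\delta\ln\frac1{\lambda_0}\right\rfloor+1 .
\]
Then $\lambda_K\ge\lambda_0e^{\delta K}>1$. Let $p_0(x)=\E[f\mid x]$ be Alice's initial estimate, and divide $X$ into the four classes
\[
\{p_0>\eta\},\qquad\{0\le p_0\le\eta\},\qquad\{-\eta\le p_0<0\},\qquad\{p_0<-\eta\}.
\]
Alice's message will be $m=(S,i)$, where $S$ is the class of her signal and $i\in\{0,\dots,K\}$. The number of messages is thus as claimed. Replacing $f$ by $-f$ and interchanging the two decisions turns the last two classes into classes of the first two kinds. So fix a class $S$ on which $p_0\ge0$.

\medskip
\emph{The protocol.} For $b:Y\to[0,1]$, to be thought of as the probability that Bob rejects, let
\[
h_b(x)=-\sum_y\P(y\mid x)\,f(x,y)\,b(y).
\]
This is what the veto is worth to Alice when her signal is $x$. Clearly $h_b\le1$.

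Let $r_0$ be the indicator function of $S$. For $i=0,\dots,K$ in turn, consider the zero-sum game in which the maximizer chooses a function $a$ on $X$ with $0\le a\le r_i$, the minimizer chooses $b:Y\to[0,1]$, and the payoff is
\[
\sum_x\P(x)\,a(x)\,\bigl(\lambda_i-h_b(x)\bigr).
\]
Let $(a_i,b_i)$ be a saddle point, write $h_i=h_{b_i}$, and put $r_{i+1}=r_i-a_i$. Since $a_i$ is a best reply to $b_i$,
\begin{align}
a_i(x)>0\quad&\Longrightarrow\quad h_i(x)\le\lambda_i,\label{eq:leave}\\
r_{i+1}(x)>0\quad&\Longrightarrow\quad h_i(x)\ge\lambda_i.\label{eq:stay}
\end{align}
Since $b_i$ is a best reply to $a_i$, it maximizes over $b$ the expression
\begin{equation}\label{eq:bob}
\sum_x\P(x)\,a_i(x)\,h_b(x)=-\sum_y b(y)\sum_x\P(x,y)\,a_i(x)\,f(x,y).
\end{equation}
As $h_K\le1<\lambda_K$, implication \eqref{eq:stay} gives $r_{K+1}=0$. Hence $\sum_{i=0}^K a_i(x)=1$ for every $x\in S$. Alice, with signal $x\in S$, sends $(S,i)$ with probability $a_i(x)$. Bob then rejects with probability $b_i(y)$, and accepts otherwise.

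From now on fix a message $m=(S,i)$ of positive probability, and write $\P_m$ and $\E_m$ for probability and expectation conditional on $m$. We prove the assertions conditionally on each such $m$. By Bayes' rule, $\P_m(x,y)$ is proportional to $\P(x,y)\,a_i(x)$.

\medskip
\emph{The final estimates.} Bob learns nothing from his own reply, and so $q$ has the sign of the inner sum on the right-hand side of \eqref{eq:bob}. The maximizer $b_i$ equals $1$ where that sum is negative and $0$ where it is positive. Thus Bob's decision is always optimal for him.

Alice learns nothing from her own message, but she does learn from Bob's reply. Her estimates after the two possible replies satisfy
\begin{equation}\label{eq:alice}
\begin{aligned}
\P_m(\text{reject}\mid x)\cdot p(x,m,\text{reject})&=-h_i(x),\\
\P_m(\text{accept}\mid x)\cdot p(x,m,\text{accept})&=p_0(x)+h_i(x).
\end{aligned}
\end{equation}
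Since $p_0(x)\ge0$, it follows that whenever $h_i(x)>0$, Bob's decision is strictly optimal for Alice, whichever decision it is.

\medskip
\emph{The messages with $i\ge1$.} If $a_i(x)>0$ then $r_i(x)>0$, and so $h_{i-1}(x)\ge\lambda_{i-1}$ by \eqref{eq:stay}. Comparing $b_i$ with $b_{i-1}$ in \eqref{eq:bob} gives
\[
\E_m[h_i]\ge\E_m[h_{i-1}]\ge\lambda_{i-1}=(1-\delta)\lambda_i .
\]
By \eqref{eq:leave}, the random variable $\lambda_i-h_i$ is nonnegative under $\P_m$, and we have just seen that its mean is at most $\delta\lambda_i$. Markov's inequality yields $\P_m(h_i\le0)\le\delta$, as required.

\medskip
\emph{The message with $i=0$.} Comparing $b_0$ with $b\equiv0$ in \eqref{eq:bob} gives $\E_m[h_0]\ge0$, while $h_0\le\lambda_0$ under $\P_m$ by \eqref{eq:leave}. Therefore $\E_m[h_0]\le\lambda_0$ and $\E_m|h_0|\le2\lambda_0$. Recall that $q\le0$ when Bob rejects and $q\ge0$ when he accepts. Together with \eqref{eq:alice}, this gives
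\begin{align}
\E_m\bigl[(|p|+|q|)\,\mathbf 1_{\text{reject}}\bigr]&=\E_m|h_0|+\E_m[h_0]\le3\lambda_0,\label{eq:rej}\\
\E_m\bigl[(|p|+|q|)\,\mathbf 1_{\text{accept}}\bigr]&=\E_m|p_0+h_0|+\E_m[p_0+h_0]\le2\,\E_m[p_0]+3\lambda_0.\label{eq:acc}
\end{align}
If $p_0\le\eta$ on $S$, then \eqref{eq:rej} and \eqref{eq:acc} imply
\[
\P_m\bigl(|p|+|q|>\eps\bigr)\le\frac{2\eta+6\lambda_0}{\eps}=\frac\delta2+\frac{3\delta^2}8\le\delta .
\]
If $p_0>\eta$ on $S$, then by \eqref{eq:alice} an acceptance is strictly optimal for Alice unless $|h_0|>\eta$. So the conclusion can fail only if $|h_0|>\eta$, or if Bob rejects and $|p|+|q|>\eps$. By Markov's inequality and \eqref{eq:rej}, the probability of failure is at most
\[
\frac{2\lambda_0}{\eta}+\frac{3\lambda_0}{\eps}=\frac\delta2+\frac{3\delta^2}{16}\le\delta.\qedhere
\]
\end{proof}

The number of bits depends only logarithmically on $1/\delta$, and so we can afford to take $\delta=\eps$. Define an agent's \emph{regret} as the gain that he or she expects, at the end of the conversation, from switching to an optimal decision. It never exceeds $1$, and we obtain the following.

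\begin{corollary}\label{c:regret}
For every $\P$ and $f$, two messages of total length $(1+o(1))\log_2(1/\eps)$ lead to a decision for which Bob has no regret and Alice's expected regret is at most $2\eps$.
\end{corollary}

The protocol is found by solving one linear program for each of Alice's messages. Its outcome need not be the decision that the agents would reach by pooling all their evidence. It is, however, at least as good ex ante as what either of them would decide alone, because Bob chooses optimally knowing both $y$ and the sign of $p_0$.

\bigskip
\noindent\textbf{Example.} The natural procedure may really need order $1/\eps$ announcements, as a chain of the usual kind shows. Let $\omega$ be uniform on $\{1,\dots,2n\}$, and let the payoff be $(-1)^\omega\,\omega/(2n)$. The agents learn the cell that contains $\omega$ in the respective partitions
\[
\text{Alice: }\{1,2\},\{3,4\},\dots,\{2n-1,2n\};\qquad
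\text{Bob: }\{1\},\{2,3\},\dots,\{2n\}.
\]
Alice's estimate is $1/(4n)$, and Bob's is at most $-1/(4n)$ unless $\omega=2n$. When Bob says ``reject'' he rules out only the state $2n$. When Alice then says ``accept'' she rules out only $2n-1$, and so on. For $\eps<1/(4n)$, the agents are still in $\eps$-deadlock after $n$ announcements, at every $\omega\le n$. If instead Alice reports whether her cell is odd- or even-numbered, then Bob learns $\omega$, and his decision reveals $\omega$ to her.

\section{Deadlock\label{s:deadlock}}

Apart from the class of her signal, Alice's message reports the order of magnitude of what the veto is worth to her. Between $\eps$ and $1$ there are about $\log(1/\eps)$ orders of magnitude, which accounts for the double logarithm. Since a decision depends only on the sign of an estimate, one might hope that a cleverer or more interactive protocol could ignore magnitudes, and use a number of bits that does not depend on $\eps$ at all. This is not possible.

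\begin{proposition}\label{p:lower}
Let $\delta\in(0,1)$, $\gamma=(1-\delta)/2$, $0<\eps\le\gamma/4$, and $n=\lfloor\log_4(\gamma/\eps)\rfloor$. There are $\P$ and $f$ for which every protocol with fewer than $\gamma n/3$ transcripts ends in $\eps$-deadlock with probability greater than $\delta$.
\end{proposition}

In the construction the two signals are often equal, and then nothing is at stake. Each agent's opinion is governed by the possibility that the other's signal is the larger one. To Alice this possibility is good news, and to Bob it is bad news.

\begin{proof}
Let $X=Y=\{1,\dots,n\}$, and put
\[
\P(x,y)=\frac{\gamma}{n^2}+\frac{1-\gamma}{n}\,\mathbf 1_{x=y},\qquad
f(x,y)=\operatorname{sgn}(y-x)\,2^{\min\{x,y\}-n}.
\]
Thus $\P$ is symmetric with uniform marginals, and $f$ is antisymmetric.

Consider a protocol with $N$ transcripts, and fix one of them, $t$. Its probability factors as\footnote{This is the rectangle property of communication protocols; see Kushilevitz and Nisan (1997).}
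\[
\P(t\mid x,y)=a(x)\,b(y),
\]
where $a(x)\in[0,1]$ is the product of the probabilities of Alice's messages along $t$, and $b(y)\in[0,1]$ is the same product for Bob. Call $i\in\{1,\dots,n\}$ \emph{low} if
\[
\sum_{j>i}a(j)\,b(j)\ge2,
\]
and \emph{high} otherwise.

Suppose that $x=y=i$, that the transcript $t$ occurs, and that $i$ is low. By Bayes' rule,
\[
p=\frac{\sum_j\P(i,j)\,b(j)\,f(i,j)}{\sum_j\P(i,j)\,b(j)} .
\]
The denominator is positive and at most $1/n$. Since $\sum_{j>i}b(j)\ge2$ and $\sum_{j<i}2^j<2^i$, the numerator is
\[
\frac{\gamma}{n^2\,2^n}\left(2^i\sum_{j>i}b(j)-\sum_{j<i}2^j\,b(j)\right)>\frac{\gamma\,2^i}{n^2\,2^n}.
\]
Hence $p>\gamma/(n2^n)\ge\gamma\,4^{-n}\ge\eps$. The same computation for Bob, with $a$ in place of $b$ and with the sign reversed, gives $q<-\eps$. So the agents are in $\eps$-deadlock.

The high indices form an interval $\{i_0,\dots,n\}$, and
\[
\sum_{i\ge i_0}a(i)\,b(i)\le1+\sum_{j>i_0}a(j)\,b(j)<3 .
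\]
As $\P(i,i)\le1/n$, the probability that $x=y$, that the transcript is $t$, and that there is no $\eps$-deadlock is at most $3/n$. Summing over $t$ and using $\P(x=y)\ge1-\gamma$, we get
\[
\P(\eps\text{-deadlock})\ge1-\gamma-\frac{3N}{n}.
\]
When $N<\gamma n/3$, this exceeds $1-2\gamma=\delta$.
\end{proof}

Public randomization would not help, since the last inequality holds for each of its realizations. Agents in $\eps$-deadlock do not $\eps$-agree, and so taking logarithms in Propositions \ref{p:upper} and \ref{p:lower} gives our main conclusion.

\begin{corollary}\label{c:main}
For every fixed $\delta\in(0,1)$,
\[
C(\eps,\delta)=\log_2\log_2(1/\eps)+O(1)\qquad\text{as }\eps\to0 .
\]
\end{corollary}

This can also be read as a quantitative no-trade theorem, in the setting of Sebenius and Geanakoplos (1983). Let $f$ be the amount that Bob pays Alice in a proposed bet, and suppose that entering the bet costs each of them $\eps$. Both are strictly willing to bet exactly when $p>\eps$ and $q<-\eps$, which is the deadlock of Proposition \ref{p:lower}. For agents who follow the protocol, $\log_2\log_2(1/\eps)+O(1)$ bits are thus sufficient, and in the worst case necessary, to bring the probability of such a bet down to $\delta$.

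\section{Thresholds\label{s:thresholds}}

Suppose now that there are finitely many actions, whose payoffs depend on whether a certain event occurs. An example is the choice among several treatments for a patient who may or may not have a disease. Let $f(x,y)\in[0,1]$ be the probability of the event given both signals, so that $p$ and $q$ are the agents' posterior probabilities.

The expected payoff of each action is affine in the posterior. The maximal expected payoff is therefore convex and piecewise affine; call its kinks in $(0,1)$ the \emph{thresholds}. Some action is optimal for both agents if and only if no threshold lies strictly between $p$ and $q$. As before, the agents $\eps$-agree if there is such an action or $|p-q|\le\eps$.

\begin{proposition}\label{p:thresholds}
Fix $\delta\in(0,1)$ and a decision problem with at least one threshold. In the worst case over $\P$ and $f$, the number of bits needed to $\eps$-agree with probability at least $1-\delta$ is $\Theta(\log\log(1/\eps))$ as $\eps\to0$.
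\end{proposition}

One cannot simply treat the thresholds one after another, because talking about one of them may reopen the disagreement about another. But this requires the estimates to move by a fixed amount, and that cannot keep happening. We make this precise with the second-moment argument of Aaronson (2005).

\begin{proof}
For the lower bound, take a threshold $c$ and put $\rho=\min\{c,1-c\}$. Apply Proposition \ref{p:lower} with $\eps/\rho$ in place of $\eps$, and replace its function $f$ by $c+\rho f$. A deadlock then means that one posterior is above $c+\eps$ and the other is below $c-\eps$, which excludes $\eps$-agreement.

For the upper bound, choose $g\in(0,1]$ such that any two thresholds are at least $g$ apart, and put $L=\lceil32/(\delta g^2)\rceil$. Divide $[0,1]$ into $L$ intervals of equal length. Stage $s=1,2,\dots$ of the conversation has two parts.

(i) Each agent announces the interval that contains the estimate that he or she held at the beginning of the stage. Let $z_s$ be the expectation of $f$ given all messages up to this point, and let $c_s$ be a threshold nearest to $z_s$.

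(ii) The agents run the protocol of Proposition \ref{p:upper} for the function $f-c_s$, with parameters $\eps$ and $\delta/2$. The prior is $\P$ conditioned on the messages so far.

Let $p_s$ and $q_s$ be the estimates at the end of stage $s$. Let $w$ be the expectation of $f$ given the first $s$ stages and Alice's announcement in stage $s+1$. Then $w$ is also the expectation of $p_s$ given this information, which confines $p_s$ to an interval of length $1/L$. Moreover, $w$ is a conditional expectation of $z_{s+1}$. Therefore
\[
\E[p_s^2]=\E[w^2]+\E[(p_s-w)^2]\le\E[z_{s+1}^2]+\frac1{L^2}.
\]
Since $z_s$ is a conditional expectation of $p_s$, we obtain
\[
\E[(p_s-z_s)^2]=\E[p_s^2]-\E[z_s^2]\le\E[z_{s+1}^2]-\E[z_s^2]+\frac1{L^2}.
\]
The same bound holds for $q_s$, by conditioning on Bob's announcement instead of Alice's.

The differences $\E[z_{s+1}^2]-\E[z_s^2]$ for $s=1,\dots,L$ add up to at most $1$. Choose $s\le L$ for which the difference is at most $1/L$, and end the conversation after stage $s$. This choice does not depend on the realized signals. By Chebyshev's inequality,
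\[
\P\Bigl(\max\{|p_s-z_s|,\,|q_s-z_s|\}\ge\frac g2\Bigr)\le2\cdot\frac2L\cdot\frac4{g^2}\le\frac\delta2 .
\]
Every threshold other than $c_s$ is at distance at least $g/2$ from $z_s$. So with probability at least $1-\delta/2$, none of them lies between $p_s$ and $q_s$. By Proposition \ref{p:upper}, with probability at least $1-\delta/2$, either $c_s$ does not lie strictly between $p_s$ and $q_s$, or $|p_s-q_s|\le\eps$. The agents thus $\eps$-agree with probability at least $1-\delta$. There are at most $L$ stages, each of $\log_2\log_2(1/\eps)+O(1)$ bits, and $L$ does not depend on $\eps$.
\end{proof}

\noindent\textbf{Remarks.} \emph{(a)} The lower bounds concern the dependence on $\eps$. Proposition \ref{p:upper} also spends about $\log_2(1/\delta)$ bits on the probability of failure, and we do not claim that this term is optimal.

\emph{(b)} The bound $O(1/(\eps\delta))$ of Collina et al.\ (2025) on the number of announcements holds uniformly over all decision problems with payoffs in $[0,1]$. Our results cover two actions with arbitrary bounded payoffs, and any fixed set of actions whose payoffs depend on one event. They leave open the case of three or more actions with arbitrary payoffs. The constant in Proposition \ref{p:thresholds} depends on the spacing of the thresholds, and so that proposition does not settle Aaronson's original question about numerical estimates.

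\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}\setlength{\itemsep}{2pt}}
\item Aaronson, S. (2005), ``The Complexity of Agreement,'' \emph{Proceedings of the 37th ACM Symposium on Theory of Computing}, 634--643; arXiv:cs/0406061.
\item Aumann, R. J. (1976), ``Agreeing to Disagree,'' \emph{Annals of Statistics} 4, 1236--1239.
\item Bacharach, M. (1985), ``Some Extensions of a Claim of Aumann in an Axiomatic Model of Knowledge,'' \emph{Journal of Economic Theory} 37, 167--190.
\item Bedaywi, M., S. Emmons, N. Haghtalab, and S. Russell (2026), ``Computationally Efficient Collaborative Communication via Regularity-Based Coarsening,'' arXiv:2608.05327.
\item Cave, J. A. K. (1983), ``Learning to Agree,'' \emph{Economics Letters} 12, 147--152.
\item Collina, N., S. Goel, V. Gupta, and A. Roth (2025), ``Tractable Agreement Protocols,'' \emph{Proceedings of the 57th ACM Symposium on Theory of Computing}; arXiv:2411.19791.
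\item Fujishige, S. (1980), ``Lexicographically Optimal Base of a Polymatroid with Respect to a Weight Vector,'' \emph{Mathematics of Operations Research} 5, 186--196.
\item Geanakoplos, J. D., and H. M. Polemarchakis (1982), ``We Can't Disagree Forever,'' \emph{Journal of Economic Theory} 28, 192--200.
\item Kushilevitz, E., and N. Nisan (1997), \emph{Communication Complexity}, Cambridge University Press.
\item Sebenius, J. K., and J. Geanakoplos (1983), ``Don't Bet on It: Contingent Agreements with Asymmetric Information,'' \emph{Journal of the American Statistical Association} 78, 424--426.
\end{list}

\end{document}
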